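# Equivariant formality without the $\bar\partial\partial$-lemma, Kirwan surjectivity, and generalized Hodge numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin proved that the generalized Dolbeault complex of a Hamiltonian generalized complex manifold is equivariantly formal if the $\bar\partial\partial$-lemma holds. For compact manifolds we remove this hypothesis, allow coefficients in any generalized holomorphic bundle, and compute the cohomology from the fixed points. We prove nonabelian Kirwan surjectivity for this cohomology and for twisted de Rham cohomology; the latter was expected by Baird and Lin. We also replace Lin's Carrell–Lieberman vanishing theorem by a formula for all generalized Hodge numbers.

## 1. Results

### Setting

Let $(M,\mathcal J)$ be a compact connected $H$-twisted generalized complex manifold of dimension $2n$, with $+i$-eigenbundle $L$. We use complex coefficients and the conventions of [L1]. Forms decompose into the $(-ik)$-eigenbundles $U^k$ of $\mathcal J$, and $d_H=d-H\wedge=\partial+\bar\partial$. The cohomology of $d_H$ is $H_H(M)$.

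Let a compact connected Lie group $G$ act preserving $\mathcal J$ and $H$. We normalize $\xi\mapsto\xi_M$ to be a Lie algebra homomorphism. The action is *Hamiltonian* [LT] if there are an equivariant map $\mu:M\to\mathfrak g^*$ and a real form $\eta\in\Omega^1(M,\mathfrak g^*)$ with
$$a(\xi):=\xi_M+\eta^\xi-i\,d\mu^\xi\in\Gamma(L),\qquad d\eta^\xi=\iota_{\xi_M}H .$$
Let $T$ be a maximal torus. Call $\beta\in\mathfrak t$ *generic* if the zero set $M^\beta$ of $\beta_M$ equals $M^T$. Each component $F$ of $M^T$ is generalized complex [L1, §5]. Write $2m_F$ for its codimension, and $\lambda_F$ for the Morse index of $\mu^\beta$ along $F$ for a fixed generic $\beta$.

A *generalized holomorphic bundle* is a complex vector bundle $E$ with a flat $L$-connection $\nabla$. It defines an elliptic complex $C^j(M;E)=\Gamma(\Lambda^jL^*\otimes E)$, with cohomology $H^j(M;E)$. There are two basic cases [G1].

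* For $E$ trivial, this complex governs deformations of $\mathcal J$.
* For the canonical bundle $\mathcal K=U^{-n}$, with $\nabla_l\varphi=l\cdot d_H\varphi$, it is $(\Gamma(U^{j-n}),\bar\partial)$. Contraction with $l\in L$ is Clifford multiplication.

We will see that the action lifts canonically to every $E$. Define $H_G(M;E)$ as the cohomology of
$$C_G=(S\mathfrak g^*\otimes C(M;E))^G,\qquad (d_G\alpha)(\xi)=d\alpha(\xi)-\iota_{a(\xi)}\alpha(\xi).$$
For $E=\mathcal K$ this is Lin's complex $(U_G,\bar\partial_G)$, with degrees shifted by $n$.

### Previously known results

* **Lin [L1, §4].** If $M$ satisfies the $\bar\partial\partial$-lemma, then $H(U_G,\bar\partial_G)\cong(S\mathfrak g^*)^G\otimes H_{\bar\partial}(M)$. Moreover the $\bar\partial_G\partial$-lemma holds: $\ker\partial\cap\operatorname{im}\bar\partial_G=\ker\bar\partial_G\cap\operatorname{im}\partial=\operatorname{im}\bar\partial_G\partial$.
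* **Baird and Lin [BL]**, building on [L2] and Nitta [N], treated *twisted de Rham* cohomology $H_G(M;H+\eta)$ without the $\bar\partial\partial$-lemma. They proved equivariant formality and, for tori, Kirwan injectivity and surjectivity. They state nonabelian surjectivity as an expectation. Their results do not cover the generalized Dolbeault complex.
* **Lin [L1, §5].** Consider an equivariantly formal torus action on a compact untwisted generalized Kähler manifold, with $\mathcal J_2$ induced by a complex structure at every fixed point. Then $H^q_{\bar\partial_2}(M)=0$ for $|q|>\dim M^T$.

In the symplectic case formality and surjectivity are due to Kirwan [K]. For Kähler manifolds the fixed-point formula for Hodge numbers is classical [CS, F].

### New results

**Theorem A.** *Let the action be Hamiltonian and let $E$ be any generalized holomorphic bundle.*

1. *The map $H_G(M;E)\to H(M;E)$ is onto, and $H_G(M;E)\cong(S\mathfrak g^*)^G\otimes H(M;E)$ as graded modules.*
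2. *The restriction $H_T(M;E)\to H_T(M^T;E)$ is injective, and*
$$H^j(M;E)\cong\bigoplus_F H^{j-\lambda_F}(F;E|_F).$$

*In particular, with no $\bar\partial\partial$-hypothesis,*
$$H(U_G,\bar\partial_G)\cong(S\mathfrak g^*)^G\otimes H_{\bar\partial}(M),\qquad H^k_{\bar\partial}(M)\cong\bigoplus_F H_{\bar\partial}^{k+m_F-\lambda_F}(F).$$

**Corollary.** *For a Hamiltonian action, the $\bar\partial_G\partial$-lemma holds if and only if the $\bar\partial\partial$-lemma holds.*

**Theorem B.** *Let the action be Hamiltonian, let $0$ be a regular value of $\mu$, and put $P=\mu^{-1}(0)$. Then the restriction maps*
$$H_G(M;E)\to H_G(P;E),\qquad H_G(M;H+\eta)\to H_G(P;H+\eta)$$
*are onto, the first for every $E$.*

Cochains on $P$ are those of the restricted Lie algebroid (§2). If $G$ acts freely on $P$, Cartan's theorem identifies the targets with the corresponding cohomologies of the quotient $P/G$.

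Now let $(\mathcal J_1,\mathcal J_2)$ be an $H$-twisted generalized Kähler structure on $M$. Let $C_\pm$ be the $\pm1$-eigenbundles of $-\mathcal J_1\mathcal J_2$. Let $I_\pm$ be the complex structures on $TM\cong C_\pm$ induced by $\mathcal J_1$. Gualtieri [G2] decomposed $H_H(M)$ into the harmonic forms in the bundles $U^{p,q}=U^p_{\mathcal J_1}\cap U^q_{\mathcal J_2}$. Their dimensions are the generalized Hodge numbers $h^{p,q}$.

Suppose a torus $T$ preserves $\mathcal J_1,\mathcal J_2,H$, and put $X=\beta_M$ with $\beta$ generic. The normal space to a fixed component $F$ splits into $I_\pm$-complex lines, on each of which the linearization of $X$ is a nonzero real multiple of $I_\pm$. Let $\sigma_\pm$ be the number of positive multiples minus the number of negative ones. Put
$$p_F=\tfrac12(\sigma_+-\sigma_-),\qquad q_F=\tfrac12(\sigma_++\sigma_-).$$

**Theorem C.** *Suppose there is an invariant real one-form $\eta$ with $d\eta=\iota_XH$ and $\eta(X)=0$ whose pullback to $M^T$ vanishes. (If $H=0$, take $\eta=0$.) Then*
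$$h^{p,q}(M)\ \ge\ \sum_F h^{p-p_F,\,q-q_F}(F).$$
*Equality holds for all $p,q$ if and only if $\dim H_H(M)=\dim H_H(M^T)$. In particular it holds in these two cases:*

1. *$H=0$ and the action is equivariantly formal.*
2. *The action is Hamiltonian for $\mathcal J_1$. In this case $(p_F,q_F)=(\lambda_F-m_F,0)$.*

Lin's hypothesis on $\mathcal J_2$ forces $I_+=-I_-$ at the fixed points, so $q_F=0$. His vanishing theorem therefore sharpens to $H^q_{\bar\partial_2}(M)\cong H^q_{\bar\partial_2}(M^T)$.

**Scope.** Unlike Lin's isomorphisms, those of Theorem A are not claimed to be canonical. Compactness cannot be dropped along with the $\bar\partial\partial$-lemma, as the circle action on $T^*S^1$ shows.

For an example outside Lin's theorem, let $Y$ be the Iwasawa threefold with holomorphic volume form $\Omega$. Let $M$ be the $S^2$-bundle associated with any principal circle bundle over $Y$, with closed coupling form $\omega$. The spinor $e^{i\omega}\wedge\Omega$ defines a generalized complex structure for which fibrewise rotation is Hamiltonian. Theorem A gives $\dim H_{\bar\partial}(M)=2\sum h^{p,q}(Y)=96$, whereas the Betti numbers of $M$ sum to $72$.

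## 2. Cochains and transversals

In §§2–4 the action is Hamiltonian. Fix invariant metrics on $M$ and $\mathfrak g$, and identify $\mathfrak g^*=\mathfrak g$.

Let $\pi:T^*M\to TM$ be the vector part of $\mathcal J|_{T^*M}$; it is skew. For a real one-form $\zeta$, the section $\mathcal J\zeta+i\zeta$ of $L$ has the real anchor $\pi\zeta$. We have
$$a(\xi)=-(\mathcal J+i)\,d\mu^\xi,\qquad \xi_M=-\pi\,d\mu^\xi. \tag{1}$$
Thus $a$ is equivariant, and isotropy of $L$ gives $\eta^\xi(\xi_M)=0$. So $H+\eta$ is equivariantly closed. The anticommutator of $d_H$ with $a(\xi)\cdot$ is the Lie derivative $\mathcal L_{\xi_M}$, and hence $[a(\xi),s]=\mathcal L_{\xi_M}s$ for $s\in\Gamma(L)$.

We use the following theorem of Nitta ([N]; [BL, Proposition 1.1]), which requires compactness:
$$\xi_M(x)=0\iff d\mu^\xi(x)=0. \tag{2}$$
By (1) and (2), $a(\xi)$ and $\eta^\xi$ vanish at all points of $M^\xi$.

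Call a submanifold $S$ a *transversal* if $TS+\operatorname{im}\pi=TM$ along $S$.

**Lemma 1.**

(a) *For every $\beta\in\mathfrak g$, $M^\beta$ is a transversal, and $\operatorname{Hess}\mu^\beta$ is nondegenerate on its normal bundle.*

(b) *If $0$ is a regular value of $\mu$, then $P$ is a transversal.*

(c) *For $h=\mu^\beta$ or $h=|\mu|^2$, the field $V_0=\pi((\pi\,dh)^\flat)$ satisfies $V_0h<0$ off the critical set of $h$.*

*Proof.* (a) The linearization of $\beta_M$ at a zero is $-\pi\circ\operatorname{Hess}\mu^\beta$. It restricts to an automorphism of the normal space.

(b) The conormal space of $P$ consists of the covectors $d\mu^\xi$. By (2), $\pi$ is injective on it.

(c) We have $V_0h=-|\pi\,dh|^2$. At each point $dh=d\mu^\xi$ for some $\xi$, so (2) applies. ∎

**Lemma 2.** *The operators $\nabla_{a(\xi)}$ integrate to an action of $G$ on $E$ that preserves $\nabla$.*

*Proof.* By flatness and compactness they integrate to an action of the universal cover $\tilde G$. This action preserves $\nabla$ because $[\nabla_{a(\xi)},\nabla_s]=\nabla_{\mathcal L_{\xi_M}s}$.

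An element of $\ker(\tilde G\to G)$ has the form $\exp\xi$ with $\xi\in\mathfrak t$. It acts as a $\nabla$-parallel automorphism $\gamma$ of $E$. We have $\gamma=1$ over $M^T$, because $a(\xi)=0$ there.

The set $\{\gamma=1\}$ is invariant under the flows of all fields $\pi\zeta$. By Lemma 1(a) it contains a neighbourhood of $M^T$. By Lemma 1(c) for generic $\mu^\beta$, every trajectory of $V_0$ enters this neighbourhood. Hence $\gamma=1$ everywhere. ∎

For $E=\mathcal K$ this lift is the natural action on forms.

From now on $(A,E,a)$ denotes either $(L,E,a)$ or the de Rham data $(T_{\mathbb C}M,\mathbb C,\xi\mapsto\xi_M)$, and $\rho$ is the anchor of $A$. In both cases every $\pi\zeta$ is the anchor of a section of $A$, and $a(\xi)$ vanishes on $M^\xi$.

For a transversal $S$, the bundle $A_S=\rho^{-1}(T_{\mathbb C}S)$ is a Lie algebroid. Put $C(S)=\Gamma(\Lambda A_S^*\otimes E|_S)$, with cohomology $H(S)$. If $S$ is invariant, define $C_G(S)$ and $H_G(S)$ as in §1. Through $\rho^*$, $C_G(S)$ is a differential graded module over the ordinary Cartan complex $\Omega_G(S)$. Relative complexes are mapping cones. Partitions of unity give Mayer–Vietoris sequences and excision for open sets.

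We will use the following comparison principle.

> **(∗)** Suppose a map of Cartan complexes preserves the filtration by polynomial degree, and its associated graded map is $1\otimes\phi$ for an equivariant quasi-isomorphism $\phi$. Then it is a quasi-isomorphism.

Indeed, averaging over $G$ shows that the associated graded of the cone is acyclic, and the filtration is finite in each degree.

**Lemma 3.** *Let $s\in\Gamma(A)$ have real anchor, with flow $\phi_t$. Let $O'\subset O$ be forward-invariant open sets with $\phi_\tau(O)\subset O'$ for some $\tau>0$. Then $C(O)\to C(O')$ is a homotopy equivalence.*

*Proof.* The operator $d\iota_s+\iota_sd$ is a derivation of the bundle $\Lambda A^*\otimes E$ over $\rho(s)$, and it commutes with $d$. It therefore generates chain maps $\Phi_t^*$ covering $\phi_t$. The operator $\int_0^\tau\Phi_t^*\iota_s\,dt$ is a homotopy from $1$ to $\Phi_\tau^*$, both on $O$ and on $O'$. So $\Phi_\tau^*:C(O')\to C(O)$ is a homotopy inverse. ∎

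The next lemma is the normal form of Bursztyn, Lima and Meinrenken [BLM], for a complex algebroid with a representation. We follow their argument.

**Lemma 4.** *An invariant transversal $S$ has an equivariant tubular neighbourhood $r:O\to S$ over which $(A,E)$ is equivariantly isomorphic to the pullback*
$$r^!A_S=\{(b,v)\in A_S\times T_{\mathbb C}O:\rho(b)=r_*v\},\qquad r^*(E|_S).$$
*The isomorphism is the identity on $A_S$ and $E|_S$, and sends $a(\xi)$ to $(a(\xi)\circ r,\xi_M)$.*

*Proof.* A complete vector field is *Euler-like* along a submanifold if it vanishes there and its normal linearization is the Euler field. Such a field is the Euler field of a unique tubular neighbourhood, which is equivariant if the field is invariant [BLM, §2.3].

We work in an invariant open set in which $S$ is closed. Locally choose real defining functions $y_j$ for $S$, and sections $s_j$ with real anchors such that $\rho(s_j)y_k=\delta_{jk}$ on $S$. Patch the sections $\sum y_js_j$, average, and cut off. This gives an invariant section $\epsilon$ vanishing on $S$ whose anchor is real and Euler-like. Let $r:O\to S$ be the resulting neighbourhood.

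The derivations $[\epsilon,\cdot]$ and $\nabla_\epsilon$ define linear vector fields on the total spaces of $A$ and $E$. The second is Euler-like along $E|_S$, because $\epsilon|_S=0$. The first vanishes on $A_S$ and is $\rho$-related to the tangent lift of $\rho(\epsilon)$, which is Euler-like along $T_{\mathbb C}S$. Since $\rho$ is transverse to $T_{\mathbb C}S$, it identifies the normal spaces. So the first field is Euler-like along $A_S$.

Consequently the flows $\Lambda_t$ on $A|_O$ and $E|_O$ that cover scaling by $t\in(0,1]$ extend smoothly to $t=0$. The maps $\Lambda_0$ are retractions onto $A_S$ and $E|_S$. By continuity $\Lambda_0^*$ commutes with $d$. It also intertwines the contractions with $a(\xi)$, because $[\epsilon,a(\xi)]=0$. Finally, $(\Lambda_0,\rho):A\to r^!A_S$ and $\Lambda_0:E\to r^*(E|_S)$ are invertible along $S$, hence near $S$. ∎

Note that fibre-preserving equivariant diffeomorphisms over the identity of $S$ lift to this model.

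The next lemma adapts the Atiyah–Bott argument on Euler classes [AB, §13].

**Lemma 5.** *Let $G_\beta$ be the centralizer of $\beta\in\mathfrak g$, and let $Z$ be a $G_\beta$-invariant open subset of $M^\beta$. Suppose $\Sigma=G\cdot Z\cong G\times_{G_\beta}Z$ is a submanifold. Let $N^-\to\Sigma$ be a $G$-vector bundle of rank $2\ell$ such that $\beta$ acts invertibly on $N^-|_Z$. Then:*

(a) *The restriction $C_G(\Sigma)\to C_{G_\beta}(Z)$ is a quasi-isomorphism.*

(b) *$N^-$ is orientable, and multiplication by its equivariant Euler form $e$ is a split injection of the complex $C_{G_\beta}(Z)$ into itself.*

*Proof.* (a) Put $\mathfrak m=\mathfrak g_\beta^\perp$. Then $A_\Sigma|_Z=A_Z\oplus a(\mathfrak m_{\mathbb C})$. Invariant sections over $\Sigma$ correspond to $G_\beta$-invariant sections over $Z$, so
$$C_G(\Sigma)=\big(S\mathfrak g_\beta^*\otimes S\mathfrak m^*\otimes\Lambda\mathfrak m^*\otimes C(Z)\big)^{G_\beta}.$$
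Restriction is onto. Its kernel is the part of positive degree in $S\mathfrak m^*\otimes\Lambda\mathfrak m^*$. Filter by the weight
$$(\text{cochain degree})+(\text{degree in }S\mathfrak m^*)+\tfrac32(\text{degree in }S\mathfrak g_\beta^*).$$

The operator $d$ preserves the total polynomial degree. It changes the degree in $S\mathfrak g_\beta^*$ by at most one, since differentiating an invariant section along $\mathfrak m$ involves a single coadjoint derivation. So $d$ raises the weight by at least $\frac12$. The $\mathfrak g_\beta$-part of the contraction term raises it by $\frac12$. The $\mathfrak m$-part preserves the weight and is, up to sign, the Koszul differential of $S\mathfrak m^*\otimes\Lambda\mathfrak m^*$. This is equivariantly contractible in positive degree, so the kernel is acyclic.

(b) The polar part of the action of $\beta$ is a $G_\beta$-invariant complex structure on $N^-|_Z$. This orients $N^-$.

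Split $\mathfrak g_\beta=\mathbb R\beta\oplus\beta^\perp$, and let $u$ be the coordinate along $\beta$. (If $\beta=0$ there is nothing to prove.) Since $\beta$ is central in $\mathfrak g_\beta$ and $a(\beta)|_Z=0$, we have $C_{G_\beta}(Z)=C'[u]$ for a complex $C'$ whose differential does not involve $u$.

The Chern–Weil form $e$ is a polynomial of degree $\ell$ in $u$. Its leading coefficient is a nonzero multiple of the Pfaffian of $\beta$, so it vanishes nowhere. Hence multiplication by $e$ is injective, and division with remainder gives
$$C'[u]=e\,C'[u]\ \oplus\ \bigoplus_{j<\ell}u^jC'. \tag{3}$$
Both summands are graded subcomplexes. ∎

## 3. Morse theory

We follow Kirwan's strategy [K]. The complex $C$ is not invariant under arbitrary isotopies, so every deformation has to be generated by a section of $A$. We treat two cases together:

* **(I)** $G=T$ and $h=\mu^\beta$ with $\beta$ generic;
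* **(II)** $G$ is arbitrary and $h=|\mu|^2$.

**Lemma 6.** *The function $h$ has finitely many critical values. The critical set $\Sigma_0$ at a critical level $c$ lies in a finite disjoint union $\Sigma$ of submanifolds $G\times_{G_\beta}Z$ as in Lemma 5, with the following properties.*

(a) *On $\Sigma$ we have $h\ge c$, with equality exactly on $\Sigma_0$.*

(b) *In any equivariant tubular neighbourhood of $\Sigma$, the restriction of $h$ to each fibre is critical at the origin. This critical point is nondegenerate for the fibres near $\Sigma_0$.*

*Proof.* In case (I) take $\Sigma=\Sigma_0$ and use Lemma 1(a).

In case (II), by (2), a point $x$ is critical exactly when $x\in M^\beta$ for $\beta=\mu(x)$. After conjugation $\beta\in\mathfrak t$, so $\beta$ lies in the isotropy algebra $\mathfrak t_x$. For $\xi\in\mathfrak t_x$, the function $\mu^\xi$ is constant on the component through $x$ of the fixed set of $\exp\mathfrak t_x$. So $\beta$ is determined by $\mathfrak t_x$ and this component. Hence only finitely many $\beta$ occur, up to conjugacy.

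For one $\beta$ in each class with $|\beta|^2=c$, put
$$Z=\{z\in M^\beta:\ \mu^\beta(z)=c,\ |\mu(z)-\beta|<\varepsilon\}.$$
This is open in $M^\beta$, and $\mu(Z)\subset\mathfrak g_\beta$. A small ball about $\beta$ in $\mathfrak g_\beta$ is a slice for the adjoint action. So for small $\varepsilon$ the manifolds $G\times_{G_\beta}Z$ embed disjointly in $M$. The identity
$$h=c+2(\mu^\beta-c)+|\mu-\beta|^2 \tag{4}$$
gives (a).

Let $z\in Z$ and let $N$ be the normal space to $M^\beta$ at $z$. The tangent space to the fibre at $z$ is a $\beta$-invariant complement of $T_z\Sigma$, hence a complement of $\mathfrak m\cdot z$ in $N$. Since $dh_z$ is $\beta$-invariant, it vanishes on $N$.

Now suppose $\mu(z)=\beta$, and put $Q=\operatorname{Hess}_z\mu^\beta$. By equivariance, $d\mu$ maps $N$ into $\mathfrak m$ and maps $\mathfrak m\cdot z$ isomorphically onto $\mathfrak m$. Thus $N=\mathfrak m\cdot z\oplus N'$, where $N'=N\cap\ker d\mu$. Differentiating $\xi_M\mu^\beta=\mu^{[\xi,\beta]}$ shows that this sum is $Q$-orthogonal. So $Q$ is nondegenerate on $N'$, by Lemma 1(a).

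By invariance, $\mathfrak m\cdot z$ lies in the kernel of $\operatorname{Hess}_zh$. By (4), $\operatorname{Hess}_zh=2Q$ on $N'$. Hence $\operatorname{Hess}_zh$ is nondegenerate on every complement of $\mathfrak m\cdot z$ in $N$. ∎

**Proposition 7.** *Let $c$ be a critical value and let $\delta>0$ be small. Put $M_\pm=\{h<c\pm\delta\}$ and $\Sigma_\delta=\Sigma\cap M_+$, and let $\lambda$ be the (locally constant) fibrewise index of $h$. There is an exact sequence*
$$0\to H_G^{\bullet-\lambda}(\Sigma_\delta)\to H_G^\bullet(M_+)\to H_G^\bullet(M_-)\to0 .$$
*The first map remains injective after restriction to $\Sigma_\delta$. Between critical values, restriction between sublevel sets is an isomorphism on $H_G$.*

*Proof.* The last assertion follows from Lemmas 1(c) and 3 and (∗).

*Step 1: coordinates.* The submanifold $\Sigma$ is a transversal, so Lemma 4 applies. Shrink $\Sigma$ around $\Sigma_0$ and apply the equivariant Morse lemma with parameters in the fibres. The neighbourhood becomes an open subset of a sum $N^+\oplus N^-$ of Euclidean $G$-bundles over $\Sigma$. On it we still have $A=r^!A_\Sigma$, and
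$$h=c+y-|x_-|^2,\qquad y:=h(z)-c+|x_+|^2\ge0,$$
where $z\in\Sigma$ is the base point.

*Step 2: a vector field.* Lift $V_0$ to a section of $A$, and let $b$ be the $A_\Sigma$-component of this section along $\Sigma$. Then $\rho(b)=r_*V_0$ is real, and $\rho(b)h=V_0h$ on $\Sigma$. Using metric connections on $N^\pm$, set
$$V_1=\rho(b)^{\rm hor}-x_++x_- .$$
This is the anchor of the section $(b\circ r,V_1)$. It satisfies $V_1y\le0$, and $V_1h<0$ off the critical set. Patch it with $V_0$. We obtain a section of $A$ whose real anchor $V$ equals $V_1$ near $\Sigma_0$ and satisfies $Vh<0$ off the critical set.

*Step 3: localization.* Take $\delta$ so small that $c$ is the only critical value in $[c-\delta,c+\delta]$, and that
$$W=\{y<\delta,\ |x_-|^2<3\delta\}\subset M_+$$
is relatively compact in the region where $V=V_1$. A trajectory of $V$ can leave $W$ only at a point with $|x_-|^2=3\delta$, and such a point lies in $M_-$. So $M_-\cup W$ is forward-invariant.

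On the compact set $\{h\le c+\delta\}\setminus(M_-\cup W)$, the function $Vh$ is bounded above by a negative constant. Thus the flow carries $M_+$ into $M_-\cup W$ in bounded time. Lemma 3, excision and (∗) give
$$H_G(M_+,M_-)\cong H_G(W,W'),\qquad W'=W\cap M_-=\{y<\delta,\ \delta+y<|x_-|^2<3\delta\}.$$

*Step 4: Thom isomorphism.* Rescaling radii shows that $(W,W')\to\Sigma_\delta$ is a locally trivial bundle of pairs. Its fibre has the homotopy type of $(\mathbb R^\lambda,\mathbb R^\lambda\setminus0)$. Let $\tau\in\Omega_G^\lambda(W,W')$ be the pullback of an equivariant Thom cocycle of $N^-$. We claim that
$$C_G^{\bullet-\lambda}(\Sigma_\delta)\to C_G^\bullet(W,W'),\qquad\alpha\mapsto\tau\cdot r^*\alpha \tag{5}$$
is a quasi-isomorphism.

By (∗) it suffices to prove this non-equivariantly. By Mayer–Vietoris over a finite cover, we may work over a trivializing open set $S\subset\Sigma_\delta$. On a product $S\times Y$ the algebroid is $A_S\times T_{\mathbb C}Y$. The product map
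$$H(S)\otimes H_{\rm dR}(Y)\to H(S\times Y)$$
is bijective when $Y\cong\mathbb R^k$, by the usual Poincaré homotopy in the $Y$ variables. By Mayer–Vietoris it is bijective whenever $Y$ has a finite good cover. Applying this to the fibres of $W$ and $W'$ proves the claim.

*Step 5: injectivity.* The composite of (5) with restriction to $\Sigma_\delta$ induces multiplication by the Euler class of $N^-$. This is injective by Lemma 5. Hence $H_G(M_+,M_-)\to H_G(M_+)$ is injective, and the long exact sequence of the pair breaks into short exact sequences. ∎

## 4. Proofs of Theorems A and B

### Proof of Theorem A

First let $G=T$, and write $R=S\mathfrak t^*=\mathbb C[u_1,\dots,u_k]$. All $a(\xi)$ vanish on $M^T$, so $H_T(F)=R\otimes H(F)$. Induction over the critical levels, using Proposition 7 in case (I), gives an isomorphism of graded $R$-modules
$$H_T^\bullet(M)\cong\bigoplus_F\big(R\otimes H(F)\big)^{\bullet-\lambda_F}.$$
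The same induction proves injectivity of restriction to $M^T$. Indeed, a class on $M_+$ that vanishes on the fixed set vanishes on $M_-$ by the inductive hypothesis. So it comes from the first term of the exact sequence, where restriction to the fixed set is injective.

By Cartan's formula, $G$ acts trivially on $H(M)$. The complex is elliptic, so Hodge theory shows that taking invariants commutes with taking cohomology. In particular $C_T/(u_1,\dots,u_k)=C(M)^T$ has cohomology $H(M)$.

Both $C_T$ and $H_T(M)$ are free over $R$. The long exact sequences for multiplication by $u_1,\dots,u_k$ in turn therefore give
$$H(M)\cong H_T(M)/(u_1,\dots,u_k)H_T(M).$$
This proves part 2, and shows that $H_T(M)\to H(M)$ is onto.

For general $G$, filter the restriction map $C_G\to(S\mathfrak t^*\otimes C(M))^{N_G(T)}$ by polynomial degree. On the first page it is the map
$$(S\mathfrak g^*)^G\otimes H(M)\to(S\mathfrak t^*)^{N_G(T)}\otimes H(M),$$
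which is bijective by Chevalley's theorem. So $H_G(M)$ is the Weyl-invariant part of $H_T(M)$. Averaging a lift over the Weyl group shows that $H_G(M)\to H(M)$ is onto. A graded choice of cocycles lifting a basis of $H(M)$ defines a chain map $(S\mathfrak g^*)^G\otimes H(M)\to C_G$. It is bijective on the first page, which proves part 1.

It remains to identify $(L_F,\mathcal K|_F)$ with the intrinsic data of $F$. The $T$-fixed part of $L|_F$ is the $+i$-eigenbundle of the induced structure on $F$. It lies in $L_F$ and has the same rank, so it equals $L_F$.

Let $j:F\to M$ be the inclusion. A generator of $\mathcal K$ at a point has the form $\varphi=e^B\theta_1\wedge\dots\wedge\theta_s$, where $B$ is a complex two-form and the $\theta_i$ form a basis of $L\cap T^*_{\mathbb C}M$. By transversality, $L$ contains no nonzero covector conormal to $F$. Hence $j^*\varphi\neq0$. For $l\in L_F$, pullback commutes with $l\cdot$ and with $d_H$. So $j^*$ is an isomorphism of $L_F$-modules from $\mathcal K|_F$ onto the canonical bundle of $F$. Since $\dim F=2(n-m_F)$, we get
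$$H^{k+n-\lambda_F}(F;\mathcal K|_F)=H_{\bar\partial}^{k+m_F-\lambda_F}(F).\qquad∎$$

### Proof of the Corollary

The "if" direction is Lin's theorem. Assume the $\bar\partial_G\partial$-lemma. By Theorem A, any class in $H_{\bar\partial}(M)$ extends to a $\bar\partial_G$-closed $\alpha$. Then $\partial\alpha=\bar\partial_G\partial\gamma$ for some $\gamma$, so $\alpha+\bar\partial_G\gamma$ is $\partial$-closed. Evaluating at $0\in\mathfrak g$ shows that every $\bar\partial$-class has a $\partial$-closed representative. Hence
$$\partial(\ker\bar\partial)\subset\operatorname{im}\bar\partial\partial. \tag{6}$$

The Mukai pairing between $U^k$ and $U^{-k}$ is perfect, and $\partial,\bar\partial$ are their own transposes up to sign. By ellipticity it induces a perfect pairing on $H_{\bar\partial}(M)$. A form in $\operatorname{im}\partial\cap\ker\bar\partial$ pairs trivially with all $\partial$-closed representatives, so it is $\bar\partial$-exact. Together with the conjugate statement, this gives
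$$\operatorname{im}\partial\cap\ker\bar\partial=\ker\partial\cap\operatorname{im}\bar\partial=:\mathcal I .$$

We show $\mathcal I\subset\operatorname{im}\bar\partial\partial$ by descending induction on the degree. Let $\partial x\in\mathcal I$ have degree $k$. Then $\bar\partial x\in\mathcal I$ has degree $k+2$, so $\bar\partial x=\bar\partial\partial z$ for some $z$. By (6), $\partial x=\partial(x-\partial z)\in\operatorname{im}\bar\partial\partial$. ∎

### Proof of Theorem B

By Proposition 7 in case (II), $H_G(M)\to H_G(\{|\mu|^2<\delta\})$ is onto for all small $\delta>0$. For small $\delta$ this sublevel set lies in a neighbourhood of $P$ as in Lemma 4. There $r^*$ is a right inverse to restriction to $P$. This proves the first assertion.

The twisted group is the cohomology of $\prod_j\Omega^j_G$ with differential $d_G-\nu\wedge$, where $\nu=H+\eta$. The sign of $\nu$ plays no role in the argument. We use two facts from [BL, §2.2].

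* A quasi-isomorphism of nonnegatively graded differential $\Omega_G$-modules induces an isomorphism in twisted cohomology.
* Cohomologous twists give isomorphic complexes, through multiplication by the exponential of an equivariant two-form.

Run the proof of Proposition 7 with the de Rham data. By the first fact, the isomorphisms between critical levels and the isomorphism of Step 3 persist after twisting.

Since $W$ equivariantly deformation retracts onto $\Sigma_\delta$, the second fact lets us replace $\nu|_W$ by $r^*(\nu|_{\Sigma_\delta})$. The map (5) and the map of Lemma 5(a) are $\Omega_G(\Sigma_\delta)$-linear. So they too remain isomorphisms after twisting.

Finally, $\eta^\beta$ vanishes on $Z$, so the twist on $Z$ does not involve $u$. The graded decomposition (3) passes to the completion, and both summands are subcomplexes for the twisted differential. So multiplication by $e$ is injective in twisted cohomology.

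Step 5 now shows that $H_G(M_+;\nu)\to H_G(M_-;\nu)$ is onto at every critical level. For small $\delta$, the inclusion $P\subset\{|\mu|^2<\delta\}$ is an equivariant homotopy equivalence. The second assertion follows. ∎

## 5. Proof of Theorem C

We use Witten's deformation by a Killing field [W] and Gaussian Thom forms in the style of Mathai and Quillen [MQ]. For an imaginary deformation parameter, the deformed Laplacian still preserves Gualtieri's bigrading. A star operator then replaces the usual spectral gap estimates.

Conjugating by $e^b$, for an invariant real two-form $b$, replaces $(H,\eta)$ by $(H+db,\eta-\iota_Xb)$. This preserves the hypotheses on $\eta$, the structures $I_\pm$, and all Hodge numbers. So we may assume $C_\pm=\{Y\pm Y^\flat\}$ for an invariant metric $g$. We use the $L^2$ product of $g$, for which the $U^{p,q}$ are mutually orthogonal [G2].

### Step 1: deformed Hodge theory

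For $t\in\mathbb R$ put
$$D_t=d_H-it(\iota_X+\eta\wedge).$$
Then $D_t^2=-it\mathcal L_X$. The operator $d_H$ has four components, of bidegrees $(\pm1,\pm1)$ [G2]. Clifford multiplication by $C_+$ has bidegrees $\pm(1,1)$, and that by $C_-$ has bidegrees $\pm(1,-1)$. So we can write $D_t=D^{++}+D^{--}+D^{+-}+D^{-+}$ according to bidegree.

Let $\star$ be the Clifford product of an oriented orthonormal frame of $C_+$. It is unitary and parallel, anticommutes with $C_+$, and commutes with $C_-$. The operator equal to $i^{p+q}$ on $U^{p,q}$ has the same commutation relations. Both have constant square, so by irreducibility of the Clifford module $\star$ is a constant multiple of $i^{p+q}$.

Conjugation by $\star$ sends $Y^\flat\wedge$ to $-\iota_Y$, and $\iota_Y$ to $-Y^\flat\wedge$. Apply this to $d=\sum e^j\wedge\nabla_{e_j}$ (with the Levi-Civita connection), to $H\wedge$, and to $it(\iota_X+\eta\wedge)$. Each is sent to its adjoint, so
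$$D_t^*=\star D_t\star^{-1}=-D^{++}-D^{--}+D^{+-}+D^{-+}. \tag{7}$$
Since $D_t^2$ has bidegree $(0,0)$, we have $(D^{+-})^2=(D^{-+})^2=0$. The elliptic operator
$$(D_t+D_t^*)^2=4(D^{+-}D^{-+}+D^{-+}D^{+-})$$
therefore preserves the bigrading.

Let $\mathcal H_t=\bigoplus\mathcal H_t^{p,q}$ be its kernel on $T$-invariant forms. On these forms $D_t^2=0$, so $\mathcal H_t\cong H(\Omega(M)^T,D_t)$. The operator $\mathcal L_X$ is the anticommutator of $d_H$ with $\iota_X+\eta\wedge$, so it acts trivially on $H_H(M)$. We may replace $T$ by the closure of $\exp\mathbb R\beta$, which has the same fixed set. Then all $d_H$-harmonic forms are invariant, and $\dim\mathcal H_0^{p,q}=h^{p,q}(M)$.

### Step 2: the total dimension for $t\ne0$

Put $d_t=d-it\iota_X$. Off $M^T$ the form $d_tX^\flat=dX^\flat-it|X|^2$ is invertible. Multiplication by $X^\flat\wedge(d_tX^\flat)^{-1}$ then contracts the invariant $D_t$-complex of any invariant open set disjoint from $M^T$.

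Identify a neighbourhood of $F$ with a disc bundle in its normal bundle $r:N\to F$, using the exponential map. There $X=Kx$, where $K$ is skew and invertible. Let $k$ be the radial homotopy operator, which anticommutes with $\iota_X$. Put $B=kH$ and $v=k\eta$, and let $H_F$ be the pullback of $H$ to $F$. Then $B$ vanishes at all points of $F$, and
$$dB=H-r^*H_F,\qquad dv=\eta+\iota_XB.$$
Consequently
$$D_t\,e^{B+itv}=e^{B+itv}\,(d_t-r^*H_F\wedge). \tag{8}$$
The radial homotopy retracts the invariant complex of $d_t-r^*H_F\wedge$ onto $(\Omega(F),d_{H_F})$. By Mayer–Vietoris, $\dim\mathcal H_t=\dim H_H(M^T)$ for $t\ne0$.

Each $\dim\mathcal H_t^{p,q}$ is upper semicontinuous in $t$. Their sum is constant for $t>0$, so each is constant for $t>0$. Semicontinuity at $0$ now gives
$$h^{p,q}(M)\ge\dim\mathcal H_t^{p,q}\qquad\text{for all }t>0. \tag{9}$$

### Step 3: a normal spinor

Along $F$, the structures $\mathcal J_1,\mathcal J_2$ preserve the fixed part $TF\oplus T^*F$ and its complement $N\oplus N^*$. The first part is the induced generalized Kähler structure of $F$. So the bigrading of $\Lambda T^*M|_F=\Lambda T^*F\otimes\Lambda N^*$ is the product bigrading.

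Write $K=I_0|K|$ in polar form, and put $\omega_0=g(I_0\cdot,\cdot)\in\Lambda^2N^*$. Both $I_\pm$ commute with $I_0$. If $N^{1,0}$ is the $+i$-eigenspace of $I_0$, then $\operatorname{tr}(I_\pm|N^{1,0})=i\sigma_\pm$.

The annihilator of the pure spinor $e^{-i\omega_0}$ is
$$L_0=\{Y+Y^\flat:Y\in N^{0,1}\}\oplus\{Y-Y^\flat:Y\in N^{1,0}\}.$$
It is preserved by $\mathcal J_1=(I_+,I_-)$ and by $\mathcal J_2=(I_+,-I_-)$. A skew endomorphism preserving $L_0$ acts on its pure spinor line by half its trace on $L_0$. The two eigenvalues are therefore $-ip_F$ and $-iq_F$. Thus $e^{-i\omega_0}$ has bidegree $(p_F,q_F)$.

### Step 4: closed forms of almost pure bidegree

Choose an invariant metric connection $\nabla$ on $N$ and put $\theta=\frac12g(I_0x,\nabla x)$. Then $d\theta=\omega_0$ at points of $F$, and $w:=\theta(X)=\frac12g(x,|K|x)$ is positive definite on the fibres.

Let $\kappa\in C_c^\infty(\mathbb R)$ have small support and equal $1$ near $0$. Define
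$$\Theta_t=\kappa\big(w+\tfrac it\,d\theta\big)\,e^{-tw-i\,d\theta},$$
where $\kappa$ is applied through its finite Taylor expansion in $d\theta$. This form is a smooth function of the $d_t$-closed even form $\frac it d_t\theta$, so it is $d_t$-closed.

Fix $(p,q)$. Let $\psi=(\psi_F)$ be a family of harmonic forms on the fixed components, with $\psi_F$ of bidegree $(p-p_F,q-q_F)$. Set
$$\varphi=\sum_F e^{B+itv}\wedge\Theta_t\wedge r^*\psi_F .$$
The summands are invariant and have disjoint supports. By (8), $D_t\varphi=0$.

Terms involving derivatives of $\kappa$ are exponentially small as $t\to\infty$. Up to such terms, the summand at $F$ is
$$e^{itv}\kappa(w)\,e^{-tw}\ e^{B-i\,d\theta}\wedge r^*\psi_F .$$
The form $e^{B-i\,d\theta}\wedge r^*\psi_F$ does not depend on $t$. Along $F$ it equals $e^{-i\omega_0}\wedge\psi_F$, which lies in $U^{p,q}$ by Step 3. So its component orthogonal to $U^{p,q}$ is $O(|x|)$.

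By Gaussian integration over the fibres, the summand has squared norm comparable to $t^{-m_F}\|\psi_F\|^2$. Its component orthogonal to $U^{p,q}$ has squared norm $O(t^{-m_F-1})\|\psi_F\|^2$. These estimates are uniform, because $\psi$ ranges over a finite-dimensional space.

Let $\Pi$ be the orthogonal projection onto $U^{p,q}$. For large $t$ we conclude that $\psi\mapsto\varphi$ is injective and
$$\|\varphi-\Pi\varphi\|\le\tfrac14\|\varphi\|. \tag{10}$$

### Step 5: harmonic projection

Write $\varphi=\varphi_0+D_t\gamma$ with $\varphi_0\in\mathcal H_t$. Let $c$ be the scalar by which $\star$ acts on $U^{p,q}$; it has modulus one.

By (7), $D_t^*\star\varphi=\star D_t\varphi=0$, so $\star\varphi$ is orthogonal to $\operatorname{im}D_t$. Hence the projection of $(c-\star)\varphi$ onto $\operatorname{im}D_t$ in the invariant complex is $cD_t\gamma$. By (10),
$$\|D_t\gamma\|\le\|(c-\star)(\varphi-\Pi\varphi)\|\le\tfrac12\|\varphi\|.$$
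Therefore $\|\varphi-\Pi\varphi_0\|\le\frac34\|\varphi\|$. So the linear map $\psi\mapsto\Pi\varphi_0\in\mathcal H_t^{p,q}$ is injective.

Together with (9), this proves the inequality of Theorem C. Summing over $(p,q)$ gives the criterion for equality.

### Step 6: the two special cases

If $H=0$, equivariant formality is equivalent to $\dim H(M)=\dim H(M^T)$, by Borel localization. This gives case 1.

In case 2, the form $\eta^\beta$ satisfies the hypotheses, by (1) and (2). Theorem A and the Hodge decomposition give
$$\dim H_H(M)=\dim H_{\bar\partial_1}(M)=\dim H_{\bar\partial_1}(M^T)=\dim H_H(M^T).$$

It remains to compute the shifts. Write $I_\pm=I_0S_\pm$ on $N$. The $S_\pm$ are symmetric involutions of signature $2\sigma_\pm$, and they commute with $|K|$. For $\mathcal J_1$ we have $\pi(Y^\flat)=\frac12(I_+-I_-)Y$. Linearizing (1) therefore gives
$$(S_+-S_-)\operatorname{Hess}\mu^\beta=-2|K|\quad\text{on }N.$$
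So $S_+-S_-$ is invertible. Its signature is opposite to that of the Hessian, and hence equals $2\lambda_F-2m_F$.

The form $S_+-S_-$ is nonnegative on the $+1$-eigenspace of $S_+$ and nonpositive on the $-1$-eigenspace. Being nondegenerate, it has the same signature as $S_+$. Likewise it has the same signature as $-S_-$. Thus $\sigma_+=-\sigma_-=\lambda_F-m_F$, that is, $(p_F,q_F)=(\lambda_F-m_F,0)$. ∎
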